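\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zmodn}{\Z/(N)}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}

\title{Universal Connection Schedules from Rotated Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious reconfigurable network rewires its links at every timestep according to a fixed connection schedule. The schedule is universal if it supports a near-optimal tradeoff between throughput and latency for every hop count $h$. Baral, Kleinberg, Martin, Rogers, Wilson, and Zhang (SODA 2026) proved that universal schedules exist. Their theorem has three parts, proved by three constructions that rely on Fourier analysis, a martingale inequality in Banach spaces, and algorithmic discrepancy minimization.

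We give a short elementary proof of all three parts using one explicit construction: run a counter, and list the cyclic rotations of its digits. The analysis rests on the fact that an integer with independent uniform digits is uniformly distributed. The resulting schedules are deterministic and exist for every network size $N$. In a separate section, we adapt the idea to remove the logarithmic factor from the theorem, obtaining one deterministic schedule with throughput $\frac{1}{2h}(1-\eps)$ and latency $\bigo_\eps(hN^{1/h})$ for all $h$ simultaneously.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an oblivious reconfigurable network (ORN), each node has one outgoing link at a time, and the endpoint of that link changes according to a schedule chosen before any traffic is seen. A message may wait for a direct link, which is slow, or travel through other nodes, which consumes more capacity. Amir et al.~\cite{orns} quantified this tradeoff: on $N$ nodes, the best latency compatible with throughput $\frac{1}{2h}$ is of order $hN^{1/h}$. Their designs use a different schedule for each $h$, and they asked whether one schedule could serve every $h$.

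Baral et al.~\cite{universal} showed that such \emph{universal} schedules exist, at the price of either a logarithmic factor in latency or an additive loss in throughput. We give a simpler proof of their theorem, based on what we call the \emph{rotation schedule}. It is generated by an $m$-digit counter in base $q$, and the different guarantees come from different choices of $q$ and $m$.
\begin{description}
\item[Multiplicative error] Base $2$ and logarithmically many digits give throughput $\frac{1}{2h}(1-\eps)$ and latency $\bigo_\eps(N^{1/h}\log N)$.
\item[Additive error] A large base and a constant number of digits give throughput $\frac{1}{2h}-\eps$ and latency $\bigo_\eps(hN^{1/h})$.
\item[Deterministic construction] Both schedules are given by a formula, so there is nothing to derandomize.
\end{description}

\subsection{Summary of results and techniques}\label{sec:techniques}

Throughout, $N\ge2$ and $0<\eps<1$, a \emph{hop count} is an integer $h$ with $1\le h\le\log_2N$, and $L^*(h,N)=hN^{1/h}$. The model is defined in Section~\ref{sec:definitions}. Our goal is the following theorem, in which $\tilde\bigo$ hides logarithmic factors in $N$.

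\begin{thm}[{\cite[Theorem 1]{universal}}]\label{thm:main}
Fix $\eps$. In each case below there is a shift connection schedule on $N$ nodes that supports, for every hop count $h$, an oblivious routing protocol with the stated guaranteed throughput and maximum latency.
\begin{enumerate}
\item \textbf{(Multiplicative error)} For all large $N$: throughput $\frac{1}{2h}(1-\eps)$ and latency $\tilde\bigo_\eps(L^*(h,N))$.
\item \textbf{(Additive error)} For all large $N$: throughput $\frac{1}{2h}-\eps$ and latency $\bigo_\eps(L^*(h,N))$.
\item \textbf{(Deterministic, multiplicative error)} For infinitely many $N$: throughput $\frac{1}{2h}(1-\eps)$ and latency $\bigo_\eps(L^*(h,N)\log N)$.
\end{enumerate}
In parts 1 and 2, a randomized algorithm finds the schedule with probability at least $\frac12$, and its success can be certified efficiently. In part 3, an efficient deterministic algorithm finds it.
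\end{thm}

We prove each part for every $N$, with a deterministic polynomial-time algorithm. In particular the success probability is $1$, and the output is certified by comparing it with the defining formula.

As in~\cite{universal}, the task reduces to reaching a nearly uniform node in $h$ hops within a short window of time, while using all timesteps equally often. The protocols of~\cite{universal} take one hop from each of $h$ consecutive phases. The same stretch of the schedule must then serve as part of a phase for every $h$, and the constructions there meet these overlapping demands by making the schedule random or pseudorandom.

We instead take the hops from interleaved \emph{lanes}, the residue classes of time modulo $m$. Lane $c$ displays the counter rotated by $c$ places. During a short window only the lowest digits of the counter change, so lane $c$ controls a short arc of digit positions starting at position $c$. To reach a uniform node, we cut the cycle of $m$ positions into $h$ nearly equal arcs, and take one hop from the lane at the start of each arc. Rotating the cuts at random uses all lanes equally. Thus $h$ affects only where we cut, and the schedule does not depend on it. Sections~\ref{sec:reduction} and~\ref{sec:rotation} contain the complete proof.

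Lanes also lead to a stronger result, which combines the best features of the three parts. It is proved in Section~\ref{sec:subset} and is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:strong}
For every $N$ and $\eps$, a deterministic algorithm running in time polynomial in $N$ and $1/\eps$ computes a shift connection schedule on $N$ nodes with the following property. For every hop count $h$, some oblivious routing protocol on it guarantees throughput $\frac{1}{2h}(1-\eps)$ with maximum latency at most $48h(N/\eps^2)^{1/h}$.
\end{thm}

\subsection{Related work}\label{sec:related}

\textbf{Latency-Throughput Tradeoffs.}
The ORN model and its optimal tradeoff are due to Amir et al.~\cite{orns}. Wilson et al.\ extended the designs to general network sizes~\cite{extending} and studied guarantees that hold with high probability~\cite{breaking}. The Elementary Basis Scheme of~\cite{orns} names nodes by $h$-digit strings and changes one digit per hop. The rotation schedule can be viewed as a version of that scheme in which the routing protocol chooses the boundaries between the digits. Shale~\cite{shale} serves several hop counts by interleaving separate schedules, each with its own share of the timesteps.

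\textbf{Universal Schedules.}
The closest work is~\cite{universal}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. It bounds Fourier coefficients using Hoeffding's inequality in part 1, a type-$2$ inequality for $\ell^p$ spaces in part 2, and a derandomized Lovett--Meka algorithm in part 3. We borrow one feature of its convolution schedule: shifts are built from the digits of the timestep, so that the high digits merely translate a distribution.

\textbf{Valiant Load Balancing (VLB).}
Routing through a random intermediate node goes back to Valiant and Brebner~\cite{vlb}. The variant for nearly uniform intermediate nodes is the ``VLB with leakage'' of~\cite{universal}. Our Theorem~\ref{thm:routing} is their idea, proved here from scratch and without the restriction to consecutive phases.

\textbf{Digit Rotations and Subset Sums.}
Rotating the digits of an address is a classical device in interconnection networks, where it is known as the perfect shuffle~\cite{stone}. Section~\ref{sec:subset} uses the second-moment argument of Erd\H{o}s and R\'enyi for random subset sums~\cite{er} and the method of conditional expectations~\cite{es}. Both are spelled out where they are used.

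\section{Definitions}\label{sec:definitions}

We use the model of~\cite{orns,universal}, specialized to shift schedules.

\begin{dfn}
A \emph{shift connection schedule} with period $T$ on the node set $\zmodn$ is a sequence $(s_t)_{t\in\Z}$ in $\zmodn$ with $s_{t+T}=s_t$. Its \emph{virtual topology} is the directed graph on $\zmodn\times\Z$ in which two edges leave each vertex $(x,t)$: a \emph{physical edge} to $(x+s_t,t+1)$ and a \emph{virtual edge} to $(x,t+1)$. A path \emph{hops} when it takes a physical edge and \emph{waits} when it takes a virtual one.
\end{dfn}

For a finite set $A$ of timesteps, write $s(A)=\sum_{t\in A}s_t$. A path that starts at node $a$ and hops exactly at the timesteps in $A$ ends at node $a+s(A)$.

\begin{dfn}
An \emph{oblivious routing protocol} assigns to each \emph{request} $(a,b,t)$ a probability distribution on paths from $(a,t)$ to $\{(b,t'):t'>t\}$. The assignment must be invariant under translating time by $T$. Its \emph{maximum latency} is the largest number of edges, of either kind, on a path of positive probability.
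\end{dfn}

\begin{dfn}
Given demands $D(a,b,t)\ge0$, the \emph{load} on an edge $e$ is
\[
\sum_{a,b,t}D(a,b,t)\cdot\Pr[\text{the path for $(a,b,t)$ uses $e$}].
\]
A protocol \emph{guarantees throughput $r$} if every physical edge has load at most $1$ whenever $\sum_bD(a,b,t)\le r$ and $\sum_bD(b,a,t)\le r$ for all $a$ and $t$.
\end{dfn}

The last definition names the property that our schedules will have. A random element $Y$ of $\zmodn$ is \emph{$\delta$-close to uniform} if $\sum_v\left|\Pr[Y=v]-\frac1N\right|\le\delta$. This property is preserved by negation, by adding a constant, and by taking mixtures.

\begin{dfn}\label{def:spreading}
The \emph{$L$-windows} are the sets $W_k=\{kL,\ldots,(k+1)L-1\}$ for $k\in\Z$. A schedule is \emph{$(L,\kappa,\delta)$-spreading} if $L$ divides its period and every $L$-window $W_k$ has a random subset $A_k$ such that
\begin{enumerate}
\item $\Pr[t\in A_k]\le\kappa/L$ for every $t\in W_k$, and
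\item $s(A_k)$ is $\delta$-close to uniform.
\end{enumerate}
\end{dfn}

\section{Reducing Routing to a Single Window}\label{sec:reduction}

This section shows that spreading is all that a routing protocol needs.

\begin{thm}[\textbf{VLB with leakage}]\label{thm:routing}
An $(L,\kappa,\delta)$-spreading schedule with $\delta<1$ supports an oblivious routing protocol that guarantees throughput $\frac{1}{2\kappa}(1-\delta)$ and has maximum latency at most $3L$.
\end{thm}

\begin{proof}
Since the schedule has period $T$, we may assume that $A_{k+T/L}$ is distributed as $A_k+T$. This makes the following protocol periodic.

\textbf{The protocol.} Given a request $(a,b,t)$ with $t\in W_k$, let $p$ and $p'$ be the distributions of $a+s(A_{k+1})$ and $b-s(A_{k+2})$. Both are $\delta$-close to uniform, so
\[
\eta:=\sum_v\min\{p(v),p'(v)\}=1-\tfrac12\lVert p-p'\rVert_1\ge1-\delta .
\]
Choose an intermediate node $v$ with probability $\min\{p(v),p'(v)\}/\eta$. Sample $A$ as $A_{k+1}$ conditioned on $a+s(A_{k+1})=v$, and $B$ as $A_{k+2}$ conditioned on $b-s(A_{k+2})=v$. Hop at the timesteps in $A\cup B$ and wait at all others. The path is at $v$ when $W_{k+1}$ ends and at $b$ when $W_{k+2}$ ends, so its latency is at most $3L$.

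Each $v$ is chosen with probability at most $p(v)/(1-\delta)$. Hence any event is at most $\frac1{1-\delta}$ times as likely for $A$ as it is for $A_{k+1}$. The same holds for $B$ and $A_{k+2}$.

\textbf{The load.} Suppose that every node sends and receives demand at most $r$ per timestep. Fix the physical edge leaving $(x,\tau)$, where $\tau\in W_\ell$. Only requests made in $W_{\ell-1}$ or $W_{\ell-2}$ can use it. A request made in $W_{\ell-1}$ with source $a$ uses it with probability at most $\pi_a/(1-\delta)$, whatever its destination, where
\[
\pi_a=\Pr\big[\tau\in A_\ell\text{ and }a+s(\{t\in A_\ell:t<\tau\})=x\big].
\]
These events are disjoint for different $a$, so $\sum_a\pi_a\le\Pr[\tau\in A_\ell]\le\kappa/L$. Each source has total demand at most $rL$ in $W_{\ell-1}$, so these requests contribute load at most $r\kappa/(1-\delta)$.

Requests made in $W_{\ell-2}$ obey the same bound: group them by destination $b$, and use the disjoint events that $\tau\in A_\ell$ and $x+s(\{t\in A_\ell:t\ge\tau\})=b$. The total load is at most $2r\kappa/(1-\delta)$, which equals $1$ when $r=\frac1{2\kappa}(1-\delta)$.
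\end{proof}

\section{Rotation Schedule}\label{sec:rotation}

In this section we define the schedule, show that it is spreading for every $h$, and deduce the three parts of Theorem~\ref{thm:main} as corollaries.

\begin{dfn}\label{def:rotation}
Fix integers $q\ge2$ and $m\ge1$. Write each timestep as $t=mu+c$ with $0\le c<m$, and call $u$ its \emph{round} and $c$ its \emph{lane}. Let $u_0,\ldots,u_{m-1}$ be the base-$q$ digits of $u\bmod q^m$, least significant first. The \emph{rotation schedule} has period $mq^m$ and shifts
\[
s_{mu+c}=\sum_{j=0}^{m-1}u_j\,q^{(c+j)\bmod m}\pmod N .
\]
\end{dfn}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
$\begin{array}{ll|cccccc}
 & \text{position} & 0&1&2&3&4&5\\ \hline
h=2 & \text{lane }1 & u_5&\boxed{u_0}&\boxed{u_1}&\boxed{u_2}&u_3&u_4\\
    & \text{lane }4 & \boxed{u_2}&u_3&u_4&u_5&\boxed{u_0}&\boxed{u_1}\\ \hline
h=3 & \text{lane }1 & u_5&\boxed{u_0}&\boxed{u_1}&u_2&u_3&u_4\\
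    & \text{lane }3 & u_3&u_4&u_5&\boxed{u_0}&\boxed{u_1}&u_2\\
    & \text{lane }5 & \boxed{u_1}&u_2&u_3&u_4&u_5&\boxed{u_0}
\end{array}$
\caption{Two ways to use the same schedule with $m=6$. Each row is one hop, taken in an independently chosen round. In both cases the boxed digits occupy every position once.}
\label{fig:lanes}
\end{figure}

\begin{thm}\label{thm:rotation}
For every integer $h$ with $1\le h\le m$, the rotation schedule is $\big(mq^{\lceil m/h\rceil},\,h,\,N/q^m\big)$-spreading.
\end{thm}

\begin{proof}
Let $g=\lceil m/h\rceil$ and $L=mq^g$, which divides the period. Fix an $L$-window. It consists of $q^g$ rounds, over which $(u_0,\ldots,u_{g-1})$ takes every value once and the other digits are constant.

Write $m=g_1+\cdots+g_h$ with integers $1\le g_i\le g$. Choose a lane $c_1$ uniformly at random, and put $c_{i+1}=(c_i+g_i)\bmod m$. Then the $h$ arcs $\{c_i,\ldots,c_i+g_i-1\}$ partition $\Z/(m)$, as in Figure~\ref{fig:lanes}. Independently choose $h$ uniformly random rounds $u^{(1)},\ldots,u^{(h)}$ of the window, and let
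\[
A=\{mu^{(i)}+c_i:1\le i\le h\}.
\]
These $h$ timesteps lie in distinct lanes, and each is uniform on the window. So $\Pr[t\in A]=h/L$ for every $t$ in the window.

Now condition on $c_1$ and on all the digits $u^{(i)}_j$ with $j\ge g_i$. Modulo $N$, the sum $s(A)$ is then a constant plus
\[
Y=\sum_{i=1}^h\sum_{j=0}^{g_i-1}u^{(i)}_j\,q^{(c_i+j)\bmod m}.
\]
The $m$ digits in this sum are independent and uniform, and each exponent $0,\ldots,m-1$ occurs once. Hence $Y$ is uniform on $\{0,\ldots,q^m-1\}$. Every residue modulo $N$ therefore has probability within $q^{-m}$ of $1/N$, so $s(A)$ is $(N/q^m)$-close to uniform. Averaging over the conditioning completes the proof.
\end{proof}

\begin{cor}[\textbf{Theorem~\ref{thm:main}.1 and Theorem~\ref{thm:main}.3}]\label{cor:mult}
For every $N$ there is an explicit shift schedule of period $\bigo_\eps(N\log N)$ that supports throughput $\frac1{2h}(1-\eps)$ with maximum latency $\bigo_\eps(N^{1/h}\log N)$, for every hop count $h$.
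\end{cor}

\begin{proof}
Take $q=2$ and $m=\lceil\log_2(N/\eps)\rceil$. Then $N/q^m\le\eps$, and every hop count is at most $m$. Theorems~\ref{thm:routing} and~\ref{thm:rotation} give the stated throughput, with latency at most $3m2^{\lceil m/h\rceil}\le6m(2N/\eps)^{1/h}$.
\end{proof}

\begin{cor}[\textbf{Theorem~\ref{thm:main}.2}]\label{cor:add}
For every $N$ there is an explicit shift schedule of period $\bigo_\eps(N\log N)$ that supports throughput $\frac1{2h}-\eps$ with maximum latency $\bigo_\eps(hN^{1/h})$, for every hop count $h$.
\end{cor}

\begin{proof}
Take $H=\lceil1/\eps\rceil$, $m=\operatorname{lcm}(1,\ldots,H)$, and $q=\lceil(N/\eps)^{1/m}\rceil$. Then $m\ge1/\eps$ depends only on $\eps$, and $N/\eps\le q^m=\bigo_\eps(N)$. When $h>H$ the throughput target is negative, but a protocol must still reach every destination in time. For this purpose let $n=\lceil\log_2N\rceil$, and append to each round $u$ of the rotation schedule one extra timestep with shift $2^{u\bmod n}$. The new schedule has period $(m+1)nq^m$.

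$\boldsymbol{(h\le H)}$. Here $h$ divides $m$. Use the random sets of Theorem~\ref{thm:rotation}, ignoring the extra timesteps. The windows have grown by a factor of $1+\frac1m\le1+\eps$, so the schedule is $\big((m+1)q^{m/h},(1+\eps)h,\eps\big)$-spreading. Theorem~\ref{thm:routing} gives latency $\bigo_\eps(N^{1/h})$ and throughput
\[
\frac{1-\eps}{2h(1+\eps)}\ge\frac{1-2\eps}{2h}\ge\frac1{2h}-\eps .
\]

$\boldsymbol{(h>H)}$. Let $L=(m+1)n$. The extra timesteps of each $L$-window offer the shifts $1,2,\ldots,2^{n-1}$. Selecting them according to the binary expansion of a uniform element of $\{0,\ldots,N-1\}$ shows that the schedule is $(L,L,0)$-spreading. Theorem~\ref{thm:routing} gives positive throughput and latency $\bigo_\eps(\log N)$. This suffices, since $hN^{1/h}=he^{(\ln N)/h}\ge\ln N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Subset-Sum Schedule}\label{sec:subset}

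We now prove Theorem~\ref{thm:strong}. The logarithm in Corollary~\ref{cor:mult} is the number of lanes, whereas hop count $h$ needs only about $h$ lanes. We therefore let the number of lanes depend on the digit, with many lanes for the low bits of the timestep and few for the high bits. We also replace the powers of $q$ by group elements that are chosen greedily.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\textbf{The schedule.} Let $K=N/\eps^2$. For each hop count $h$, let $m_h$ and $L_h$ be the powers of $2$ satisfying
\[
h\le m_h<2h,\qquad 8hK^{1/h}\le L_h<16hK^{1/h}.
\]
Let $\calH$ be the set of hop counts $h$ such that $L_h<L_{h'}$ for all hop counts $h'<h$. We will make the schedule $(L_h,h,\eps)$-spreading for all $h\in\calH$. By Theorem~\ref{thm:routing} this is enough, because for any other $h$ there is an $h'<h$ in $\calH$ with $L_{h'}\le L_h$, and the protocol for $h'$ also serves for $h$.

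The period is $T=L_1$. For each $j\ge0$ with $2^j<T$, put $M_j=\max\{m_h:h\in\calH,\ L_h>2^j\}$. As $h$ increases through $\calH$, the number $L_h$ decreases and $m_h$ does not decrease, and always $m_h\le L_h$. Since all these numbers are powers of $2$, every $h\in\calH$ satisfies
\begin{equation}\label{eq:div}
M_j\mid L_h\ \text{ for all }j,\qquad
m_h\mid M_j\ \text{ if }2^j<L_h,\qquad
M_j\mid m_h\ \text{ if }2^j\ge L_h.
\end{equation}
Let $t_j$ denote bit $j$ of $t\bmod T$. For elements $X_{j,c}\in\zmodn$, $0\le c<M_j$, to be chosen below, define
\[
s_t=\sum_j t_j\,X_{j,\,t\bmod M_j}.
\]

\textbf{One window suffices.} For $h\in\calH$ and $c\in\Z/(m_h)$, let $\calF_{h,c}$ be the family of subsets of $\{0,\ldots,L_h-1\}$ that consist of one timestep from each of the residue classes $c+1,\ldots,c+h$ modulo $m_h$. Its size $F_h=(L_h/m_h)^h$ satisfies
\[
4^hK\le F_h\le16^hK\le N^4K .
\]
In the $k$th $L_h$-window we use the set $kL_h+A$, where $c$ is uniform and $A$ is uniform in $\calF_{h,c}$. It contains each timestep of that window with probability $h/L_h$.

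For $0\le t<L_h$, adding $kL_h$ to $t$ preserves every residue $t\bmod M_j$, by~\eqref{eq:div}, and changes only bits with $2^j\ge L_h$. The last part of~\eqref{eq:div} then shows that $s_{kL_h+t}-s_t$ depends only on $k$ and $t\bmod m_h$. Thus $s(kL_h+A)-s(A)$ is the same for all $A\in\calF_{h,c}$. So it suffices that $p_{h,c}$, the distribution of $s(A)$ for uniform $A\in\calF_{h,c}$, be $\eps$-close to uniform for all $h$ and $c$. By Cauchy--Schwarz,
\[
\Big(\sum_v\big|p_{h,c}(v)-\tfrac1N\big|\Big)^2
\le N\sum_vp_{h,c}(v)^2-1
=\frac{N}{F_h^2}\sum_{A,A'\in\calF_{h,c}}\mathbf 1[s(A)=s(A')]-1=:\Delta_{h,c}.
\]
Each $\Delta_{h,c}$ is nonnegative, so we need only arrange that $\Phi=\sum_{h\in\calH}\sum_c\Delta_{h,c}$ is at most $\eps^2$.

\textbf{Choosing the elements.} For $A\in\calF_{h,c}$, regard $s(A)$ as a linear form in the variables $X$. Only bits with $2^j<L_h$ occur in it. For these bits $m_h\mid M_j$, so different residue classes modulo $m_h$ use disjoint sets of variables. Hence all coefficients are $0$ or $1$, and they determine every bit of every element of $A$. For distinct $A,A'\in\calF_{h,c}$, the form $s(A)-s(A')$ is therefore nonzero, with coefficients in $\{0,\pm1\}$.

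If the variables are independent and uniform, such a form vanishes with probability exactly $1/N$. Consequently $\E[\Delta_{h,c}]=(N-1)/F_h\le\eps^24^{-h}$, and
\[
\E[\Phi]\le\eps^2\sum_{h\ge1}2h\,4^{-h}=\tfrac89\eps^2 .
\]
Now fix the variables one at a time, each time choosing the value in $\zmodn$ that minimizes the conditional expectation of $\Phi$. This expectation never increases, so $\Phi\le\eps^2$ at the end.

There are polynomially many variables and polynomially many pairs $A,A'$. The conditional probability that $s(A)=s(A')$ is $1/N$ if an unfixed variable appears in $s(A)-s(A')$. Otherwise it is $0$ or $1$, and is found by evaluating the form. The procedure therefore runs in time polynomial in $N$ and $1/\eps$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once hops may be taken from interleaved lanes, the rotations of a counter form a universal connection schedule, and all three parts of Theorem~\ref{thm:main} follow from the uniqueness of base-$q$ expansions. Letting the number of lanes vary with the digit removes the remaining logarithmic factor.

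Our arguments depend on the digit structure of the schedules. They do not show that a schedule of independent uniform shifts is universal, a fact that~\cite{universal} establishes on the way to Theorem~\ref{thm:main}. They also leave open the conjecture of~\cite{orns} that the successive powers of a primitive root form a universal schedule.

\end{document}
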